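\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\chull}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PM}{\mathcal{PM}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Cl}{Cl}

\title[Iterative roots of piecewise monotone maps]
{Iterative roots\\ of piecewise monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
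\subjclass[2020]{Primary: 39B12, 37E05; Secondary: 68Q17}
\keywords{Iterative roots, piecewise monotone maps, nonmonotonicity
height, homtervals, Abel equation, NP-completeness}

\begin{document}
\begin{abstract}
Continuous iterative roots of monotone interval maps are completely
understood, while for piecewise monotone maps their existence is the
subject of two problems posed by Zhang and Yang in 1983. We give a
necessary and sufficient condition for a continuous piecewise strictly
monotone map to have a continuous root of a given order. For maps of
finite nonmonotonicity height we reduce the question to finding a root
of a map of a finite set and solving a finite system of linear
inequalities. We also show that for every order the existence of a root
of a piecewise linear Markov map is an NP-complete problem, already for
maps of height two.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-int}

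The question which maps $F$ can be written as an iterate $f^n$ goes back
to Babbage. For continuous strictly monotone interval maps the answer is
classical~\cite[Chapter~XV]{Ku}. For piecewise monotone maps, Zhang and
Yang~\cite{ZY} (see also~\cite{Zh}) looked at the number $N(F)$ of
turning points and at its growth under iteration. The
\emph{(nonmonotonicity) height} $H(F)$ is the smallest $k\ge0$ with
$N(F^k)=N(F^{k+1})$, or $\infty$ if there is no such $k$. They proved
that a map of height at least $2$ has no continuous roots of order
$n>N(F)$, and asked when it has roots of order $n\le N(F)$. For maps of
height $1$ they studied roots under the so called characteristic
endpoints condition, and asked what happens without it.

Both problems have been answered in special cases. For the first one, the
extreme order $n=N(F)$ is treated in~\cite{LJLZ,LLZ}, and horseshoe maps
in~\cite{BCMN}. For the second one, the orders $n\ge N(F)$ are almost
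completely covered by~\cite{LZ}, and sufficient conditions for $n=2<N(F)$
are given in~\cite{TL}. As far as we know, no general criterion was
available for either of them.

Here we give a criterion that applies to all orders and all heights
(Theorem~\ref{main}). It says that a root exists if and only if there is
a piecewise monotone root on finitely many trajectories that respects the
homtervals. In general this amounts to countably many conditions. For
maps of finite height, which include all maps from the second problem, we
give a second criterion, consisting of an equation for a map of a finite
set and finitely many linear inequalities (Theorem~\ref{finite}).

Both criteria involve a search among combinatorial possibilities. In the
last two sections we show that, unless $\mathrm{P}=\mathrm{NP}$, this
search cannot be replaced by a test that works in polynomial time. Namely,
for every $n\ge2$ it is NP-complete to decide whether a connect-the-dots
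map has a root of order $n$, even if its height is $2$
(Theorem~\ref{np}).

Let us fix the terminology. The words \emph{increasing},
\emph{decreasing} and \emph{monotone} are always meant in the strict
sense. The \emph{orientation} of a monotone map is $1$ if it is
increasing and $-1$ otherwise. We write $\chull{x,y}$ for the closed
interval with endpoints $x$ and $y$, in any order.

Throughout the paper $I$ is a nondegenerate compact interval, and $\PM$
is the class of continuous maps $F\colon I\to I$ for which $I$ is a
finite union of intervals of monotonicity. The maximal ones are the
\emph{laps} of $F$. The set of their endpoints is denoted by $C(F)$, and
its elements from the interior of $I$ are the \emph{turning points}. A
\emph{homterval} is a nondegenerate interval on which all iterates of $F$
are monotone. We fix an integer $n\ge2$. By a \emph{root} of $F$ we mean
a continuous map $f\colon I\to I$ with $f^n=F$. A root commutes with $F$,
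and has the following well known properties (cf.~\cite{BCMN,Zh}).

\begin{lemma}\label{basic}
Let $f$ be a root of $F\in\PM$. If $L$ is a lap of $F$ and $0\le i<n$,
then $f$ is monotone on $f^i(L)$. In particular, $f\in\PM$ and
$C(f)\subset C(F)$. Moreover, if $0\le i\le n$ and $k\ge0$, then $f^i$
maps every lap of $F^{k+1}$ monotonically into a lap of $F^k$.
\end{lemma}

\begin{proof}
A continuous map of an interval is monotone if and only if it is
injective. If a composition is injective on some set, then each factor is
injective on the corresponding image of this set. Apply this to $F=f^n$
and to $F^{k+1}=f^{n-i}\circ F^k\circ f^i$.
\end{proof}

\section{Homeomorphisms}\label{sec-homeo}

Roots of homeomorphisms are obtained from the Abel equation. The method
is classical (see~\cite{Ku}), but we need it with a control over the
values at finitely many points, so we include the proofs.

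Let $R$ be a homeomorphism of a nondegenerate compact interval $J$ onto
itself, and let $Z$ be the set of fixed points of $R^2$. It contains the
endpoints of $J$. By a \emph{component} we mean a component of
$J\setminus Z$. The function
\[
\sigma(x)=\sgn(R^2(x)-x)
\]
is constant on every component. Increasing homeomorphisms commuting with
$R$ preserve $\sigma$, and decreasing ones change its sign.

An \emph{Abel function} for $R$ is a map
$\alpha\colon J\setminus Z\to\R$ that sends every component
homeomorphically onto $\R$ and satisfies $\alpha\circ R=\alpha+1$. Its
orientation on a component is equal to $\sigma$.

\begin{lemma}\label{abel}
Let $V\subset J$ be a finite set (perhaps empty), and let $t_v$, for
$v\in V\setminus Z$, be real numbers. An Abel function with
$\alpha(v)=t_v$ for all $v\in V\setminus Z$ exists if and only if
\begin{equation}\label{order}
\sgn(t_w-t_v-k)=\sigma(w)\sgn(w-R^k(v))
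\end{equation}
for all $v,w\in V\setminus Z$ and $k\in\ZZ$ such that $R^k(v)$ and $w$
lie in the same component.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $U$ be
a component. Its period $p$ under $R$ is $1$ if $R$ is increasing and $2$
otherwise. It is enough to define $\alpha$ on $U\cup R(U)$. We may assume
that this set meets $V$, since otherwise we can add to $V$ any point
$v\in U$, with $t_v=0$.

Set $\alpha(R^k(v))=t_v+k$, and let $O$ be the set of those points
$R^k(v)$ that lie in $U$. For $x,y$ from one component, the number
$\sigma(y)\sgn(y-x)$ does not change when we apply $R$ to both points.
Thus, by~\eqref{order}, $\alpha$ is well defined and $\sigma\alpha$ is
increasing on $O$. The set $O$ consists of finitely many orbits of $R^p$,
so it has no accumulation points in $U$. Take $x\in O$, extend $\alpha$
to a continuous monotone function on $\chull{x,R^p(x)}$, and then extend
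it to $U\cup R(U)$ by the equation $\alpha\circ R=\alpha+1$.
\end{proof}

For given $v$ and $w$, the points $R^k(v)$ that lie in the component of
$w$ form a monotone sequence. Therefore it is enough to
require~\eqref{order} for the last term that has not passed $w$ and for
the next one. In this sense \eqref{order} is a finite system.

If $\iota$ is a monotone map of $Z$ onto itself and $U$ is a component,
we denote by $\iota U$ the component whose endpoints are the images of
the endpoints of $U$. For $r\ge1$, we call $\iota$ an
\emph{$r$-symmetry} of $R$ if $\iota^2$ is the identity, $\iota^r=R|_Z$
and, in case $\iota$ is decreasing, $\sigma$ has opposite signs on $U$
and $\iota U$ for every component $U$.

It is easy to list the $r$-symmetries. If $r$ is odd, the only one is
$R|_Z$. If $r$ is even and $R$ is decreasing, there are none. If $r$ is
even and $R$ is increasing, we have the identity and perhaps some
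decreasing ones. The latter are known as reversing correspondences, and
if $Z$ is finite then there is at most one of them.

\begin{lemma}\label{homeo}
The homeomorphisms $g$ of $J$ with $g^r=R$ are exactly the maps given by
\begin{equation}\label{formula}
g|_Z=\iota,\qquad
g(x)=(\alpha|_{\iota U})^{-1}\bigl(\alpha(x)+\tfrac1r\bigr)
\quad\text{for $x$ in a component $U$,}
\end{equation}
where $\iota$ is an $r$-symmetry of $R$ and $\alpha$ is an Abel function
for $R$.
\end{lemma}

\begin{proof}
Formula~\eqref{formula} defines a bijection of $J$, which on every
component has the same orientation as $\iota$. Hence, it is a
homeomorphism. On $Z$ we have $g^r=\iota^r=R$. For a component $U$ we
have $g^r(U)=R(U)$ and $\alpha\circ g^r=\alpha+1=\alpha\circ R$, so
$g^r=R$ also on $U$.

Conversely, assume that $g^r=R$. Since $g^2$ is increasing, it has the
same fixed points as its iterate $R^2$. By Lemma~\ref{abel}, $g$ has an
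Abel function. Dividing it by $r$, we get an Abel function $\alpha$ for
$R$, and~\eqref{formula} holds with the $r$-symmetry $\iota=g|_Z$.
\end{proof}

\begin{corollary}\label{commute}
If a homeomorphism $h$ of $J$ commutes with $R$, and $h^r$ has the same
orientation as $R$, then $R=\rho^r$ for some homeomorphism $\rho$ with
the same orientation as $h$.
\end{corollary}

\begin{proof}
We need an $r$-symmetry with the orientation of $h$. If $h$ is increasing
or $r$ is odd, we take $R|_Z$. Otherwise $R$ is increasing and fixes the
unique fixed point $z$ of $h$. Then we take $\iota=h$ to the left of $z$
and $\iota=h^{-1}$ to the right of $z$, with $\iota(z)=z$.
\end{proof}

\begin{remark}\label{type}
Two homeomorphisms $R,R'$ are conjugate via a homeomorphism of
orientation $\eps$ if and only if $R|_Z$ and $R'|_{Z'}$ are conjugate via
a monotone bijection of orientation $\eps$, such that
$\sigma'=\eps\sigma$ on the corresponding components. Indeed, such a
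bijection extends to each component as $(\alpha')^{-1}\circ\alpha$, where
$\alpha,\alpha'$ are Abel functions.
\end{remark}

\section{Reduction to partial roots}\label{sec-partial}

Instead of looking for a root on the whole interval, we first look for
its restriction to the trajectories of the endpoints of the laps. Let
$F\in\PM$ and $C=C(F)$.

Let $P$ be a set with $C\subset P\subset I$, and let $\phi\colon P\to P$.
For a lap $L=[c,d]$ of $F$ we write $L_i=\chull{\phi^i(c),\phi^i(d)}$. We
call $\phi$ a \emph{partial root} of $F$ if $\phi^n=F|_P$ and $\phi$ is
monotone on $P\cap L_i$ for every lap $L$ and $0\le i<n$. No continuity
is required. A partial root commutes with $F$ and maps $P\cap L_i$ into
$P\cap L_{i+1}$. Note that $L_0=L$ and $L_n=F(L)$.

We say that a partial root is \emph{minimal} if
$P=\bigcup_{k\ge0}\phi^k(C)$. By Lemma~\ref{basic}, every root restricts
to a minimal partial root. Such an object is determined by finitely many
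points $y_{c,i}=\phi^i(c)$, where $c\in C$ and $0<i<n$. Namely, with
$y_{c,0}=c$ and $y_{c,n}=F(c)$, we have
\begin{equation}\label{rule}
\phi(F^k(y_{c,i}))=F^k(y_{c,i+1})\qquad(k\ge0,\ 0\le i<n).
\end{equation}
Whether given points $y_{c,i}$ define by~\eqref{rule} a partial root
depends only on the order in which their $F$-trajectories, and those of
the points of $C$, are arranged in $I$. The next lemma tells us where to
look for those points.

\begin{lemma}\label{where}
Let $f$ be a root of $F$, let $c\in C$ and $0<i<n$.
\begin{enumerate}[\upshape(a)]
\item If $F$ is onto, then $f^i(c)\in C\cup F(C)$.
\item For each $k\ge0$ choose a lap $M_k$ of $F^2$ containing $F^k(c)$.
There is a map $\xi$ from the set of laps of $F^2$ to the set of laps of
$F$ such that $f^i(c)\in\bigcap_{k\ge0}F^{-k}(\xi(M_k))$. This
intersection is a point or a homterval.
\end{enumerate}
\end{lemma}

\begin{proof}
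An interior point of $I$ is a turning point of $f^n$ if and only if one
of the first $n$ points of its $f$-trajectory is a turning point of $f$.
Moreover, the $f$-preimages of the endpoints of $I$ belong to $C(f)$.
Therefore
\[
C=\bigcup_{j=0}^{n-1}f^{-j}(C(f)).
\]
Take $j<n$ with $f^j(c)\in C(f)$. If $i\le j$, then $f^i(c)\in C$. If
$i>j$ and $F$ is onto, then $f$ is onto, so $f^{n-i+j}(x)=f^j(c)$ for
some $x$. Then $x\in C$ and $F(x)=f^i(c)$. This proves~(a).

To prove~(b), let $\xi(M)$ be the lap of $F$ that contains $f^i(M)$; it
exists by Lemma~\ref{basic}. We have
$F^k(f^i(c))=f^i(F^k(c))\in\xi(M_k)$. By induction, the intersection of
the first $k$ sets is an interval on which $F^k$ is monotone, and the
last statement follows.
\end{proof}

Thus, if $F$ is onto or has no homtervals, there is an explicit finite
list of candidates for the points $y_{c,i}$. In general, there is such a
list up to moving those points inside homtervals.

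A partial root can always be pulled back. The idea is the same as in the
usual construction of a conjugacy from kneading data~\cite{MT,MS}, except
that the map along which we pull back is not known in advance.

\begin{lemma}\label{pull}
A partial root $\phi\colon P\to P$ has a unique extension to a partial
root on the set $Q=\bigcup_{k\ge0}F^{-k}(P)$. This extension maps
$Q\cap L_i$ onto $Q\cap L_{i+1}$ for every lap $L$ and $0\le i<n$.
\end{lemma}

\begin{proof}
For every lap $L$, the map $\phi^{n-1}$ sends $P\cap L_1$ monotonically
into $F(L)$. Hence, we can define a monotone map
\[
s_L=(F|_L)^{-1}\circ\phi^{n-1}\colon P\cap L_1\to L .
\]
We have $s_L(\phi(x))=x$ for $x\in P\cap L$, and in particular for the
endpoints of $L$. Therefore the union $P'$ of the images of all $s_L$
contains $P$, we have $P'\cap L=s_L(P\cap L_1)$, and the maps $s_L^{-1}$
together form an extension $\phi'\colon P'\to P$ of $\phi$. By the
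definition, $(\phi')^n=\phi^{n-1}\circ\phi'=F$ on $P'$. In particular,
$F(P')\subset P$.

Let $0\le i<n$. The points of $C$ divide $L_i$ into intervals with
endpoints in $P$. On the intersection of each of them with $P'$ the map
$\phi'$ is monotone. Its orientation is determined by the values at the
endpoints, so it is the orientation of $\phi$ on $P\cap L_i$. Thus,
$\phi'$ is monotone on $P'\cap L_i$. This shows that $\phi'$ is a partial
root. Any partial root $\psi$ that extends $\phi$ to a set containing
$P'$ agrees with $\phi'$ on $P'$. Indeed, for $x\in P'\cap L$ the points
$\psi(x)$ and $\phi'(x)$ lie in $L_1$, where $\psi^{n-1}$ is injective,
and both are mapped by $\psi^{n-1}$ to $F(x)$.

Repeating this step, we get a unique extension of $\phi$ to a partial
root on the set $Q'=P\cup P'\cup P''\cup\dots\subset Q$. By the
construction, it maps $Q'\cap L$ onto $Q'\cap L_1$ for every lap $L$.
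Dividing $L_i$ by the points of $C$ as above, we see that it maps
$Q'\cap L_i$ onto $Q'\cap L_{i+1}$. Consequently,
$F(Q'\cap L)=Q'\cap F(L)$. Since $F$ is injective on $L$, we get
$F^{-1}(Q')\subset Q'$, and hence $Q'=Q$.
\end{proof}

From now on we denote this extension also by $\phi$.

\section{Main theorem}\label{sec-main}

It remains to see when we can fill in the complement of $Q$. Let us keep
the notation of Lemma~\ref{pull}.

A \emph{cut} is a partition of $Q$ into two nonempty sets, one lying to
the left of the other. A \emph{gap} is a component of
$I\setminus\Cl(Q)$. We identify a gap with the cut that it defines, so a
cut is a gap if and only if its two parts are at a positive distance.

Every cut $\kappa$ separates the endpoints of exactly one lap $L$. We
denote by $\eps(\kappa)$ the orientation of $\phi$ on $Q\cap L$. The
monotone bijection $\phi\colon Q\cap L\to Q\cap L_1$ carries $\kappa$ to
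a cut $\phi_*(\kappa)$ separating the endpoints of $L_1$, and every such
cut is obtained in this way. By Lemma~\ref{pull}, $\phi_*^n(\kappa)$ is
the image of $\kappa$ under the homeomorphism $F|_L$. Therefore
\begin{equation}\label{gaps}
\text{$\kappa$ is a gap if and only if $\phi_*^n(\kappa)$ is a gap.}
\end{equation}
Moreover, $F$ maps every gap $U$ homeomorphically onto $\phi_*^n(U)$,
with the orientation
\begin{equation}\label{sign}
\eps(U)\,\eps(\phi_*(U))\cdots\eps(\phi_*^{n-1}(U)).
\end{equation}
In particular, all gaps are homtervals.

We call the partial root $\phi$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $\phi_*$ sends gaps to gaps, and
\item whenever a gap $U$ is periodic for $F$, of period $p$, the maps
$F^p|_U$ and $F^p|_{\phi_*(U)}$ are conjugate via a homeomorphism of
orientation $\eps(U)$.
\end{enumerate}
By Remark~\ref{type}, condition~(ii) concerns only the periodic points in
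the closures of the two gaps and the directions in which the other points
move.

\begin{MainTheorem}\label{main}
Let $F\in\PM$ and $n\ge2$. A partial root of $F$ extends to a root if and
only if it is admissible. Consequently, $F$ has a continuous iterative
root of order $n$ if and only if it has an admissible minimal partial
root.
\end{MainTheorem}

\begin{proof}
Assume that a root $f$ extends $\phi\colon P\to P$. Since $f$ commutes
with $F$, it maps $Q$ into itself, and by Lemmas~\ref{basic}
and~\ref{pull} it is equal to $\phi$ on $Q$. It is a homeomorphism on
every lap, so it maps each gap $U$ onto a gap, namely $\phi_*(U)$, with
the orientation $\eps(U)$. The map $f|_U$ is the conjugacy required
in~(ii).

Assume now that $\phi$ is admissible. We will define $f$ on the union of
the gaps in such a way that $f^n=F$ there, and $f$ maps each gap $U$
homeomorphically onto $\phi_*(U)$ with the orientation $\eps(U)$. As for
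maps of abstract sets~\cite{Is}, this can be done separately for every
grand orbit of $\phi_*$. A grand orbit contains either a cycle or an
infinite trajectory of pairwise distinct gaps, and we start with those.

Let $U_j=\phi_*^j(U_0)$, $j\ge0$, be pairwise distinct. For
$0\le j\le n-2$ choose any homeomorphisms $f\colon U_j\to U_{j+1}$ with
the required orientations. Then set, successively for $j=0,1,\dots$,
\[
f|_{U_{j+n-1}}=F\circ(f^{n-1}|_{U_j})^{-1}.
\]
We get $f^n=F$ on every $U_j$, and by~\eqref{sign} the orientations are
correct.

Next, let $U_0,\dots,U_{q-1}$ be a cycle of $\phi_*$ of period $q$, with
indices taken modulo $q$. Set $d=\gcd(n,q)$, $p=q/d$ and $r=n/d$, so that
$np=qr$. We have $F(U_j)=U_{j+n}$, so each $U_j$ has period $p$ for $F$.
Let $h_j\colon U_j\to U_{j+1}$ be the conjugacies from~(ii). The
homeomorphism $h=h_{q-1}\circ\dots\circ h_0$ of $U_0$ commutes with
$F^p$, and by~\eqref{sign} the maps $h^r$ and $F^p|_{U_0}$ have the same
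orientation. By Corollary~\ref{commute}, applied to the closure of $U_0$,
we have $F^p|_{U_0}=\rho^r$ for a homeomorphism $\rho$ with the
orientation of $h$.

Define a homeomorphism $u$ of $U_0\cup\dots\cup U_{q-1}$ by $u=h_j$ on
$U_j$ for $0\le j<q-1$, and $u=\rho\circ h^{-1}\circ h_{q-1}$ on
$U_{q-1}$. It has the required orientations, and $u^q=\rho$ on $U_0$. Set
$G=u^n$. On $U_0$ we have $G^p=\rho^r=F^p$. For $0<j<q$ the map
$u^j|_{U_0}=h_{j-1}\circ\dots\circ h_0$ commutes with both $G^p$ and
$F^p$, so $G^p=F^p$ on every $U_j$. Moreover, $G$ and $F$ map each $U_j$
onto the same gap with the same orientation.

Every gap of our cycle can be written uniquely as $U_{j+kn}$ with
$0\le j<d$ and $0\le k<p$. On this gap set $\theta=F^k\circ G^{-k}$. Then
$\theta$ is an increasing homeomorphism of each gap onto itself, and
$\theta\circ G=F\circ\theta$. For $k<p-1$ this equality follows from the
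definition, and for $k=p-1$ from $G^p=F^p$. Thus,
$f=\theta\circ u\circ\theta^{-1}$ has the required orientations and
satisfies $f^n=F$.

Any other gap $U$ of the grand orbit falls into the chosen trajectory or
cycle after finitely many steps. By induction on the number of those
steps we set
\[
f|_U=(f^{n-1}|_{\phi_*(U)})^{-1}\circ F|_U .
\]
Again $f^n=F$ on $U$, and the orientation is correct by~\eqref{sign}.

Finally, set $f=\phi$ on $Q$. Now $f$ is defined on the union $D$ of $Q$
and all gaps. This set is dense in $I$ and invariant, and $f^n=F$ on it.
Let $L$ be a lap. Each gap contained in $L_1$ is of the form
$\phi_*(\kappa)$ for a cut $\kappa$ separating the endpoints of $L$.
By~(i), $\phi_*^n(\kappa)$ is a gap, so by~\eqref{gaps} also $\kappa$ is
a gap. Hence, $f$ is a monotone bijection from $D\cap L$ onto
$D\cap L_1$. Since those sets are dense in $L$ and $L_1$, it extends to a
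homeomorphism of $L$ onto $L_1$. The endpoints of the laps belong to $Q$,
so we get a continuous map $f\colon I\to I$, and $f^n=F$ by continuity.
\end{proof}

If there are no homtervals then there are no gaps. Together with
Lemma~\ref{where}(b), this gives the following corollary.

\begin{corollary}\label{nohom}
If $F\in\PM$ has no homtervals, then every partial root of $F$ extends to
a unique root, and $F$ has finitely many roots of order $n$.
\end{corollary}

\section{Transitive maps}\label{sec-trans}

Even in Corollary~\ref{nohom} we have to compare infinite trajectories.
For transitive maps this can be avoided by a good choice of the
coordinate. Let $I=[0,1]$. We say that a map from $\PM$ has
\emph{constant slope} if it is affine on each lap and the absolute value
of its derivative is the same on all laps.

A transitive map from $\PM$ has positive entropy~\cite{Bl}, and by a
theorem of Parry~\cite{Pa} it is conjugate via an increasing
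homeomorphism to a map of constant slope. Alsed\`a and
Misiurewicz~\cite[Theorem~8.2]{AM} proved that an increasing conjugacy
between two transitive maps of constant slope from $\PM$ is the identity.

\begin{proposition}\label{trans}
If $F\in\PM$ is transitive and has constant slope, then all its roots
have constant slope. In particular, they are among the finitely many maps
that are affine on the laps of $F$ and send $C$ into $C\cup F(C)$.
\end{proposition}

\begin{proof}
A root $f$ belongs to $\PM$ and is transitive, so
$\psi\circ f\circ\psi^{-1}$ has constant slope for some increasing
homeomorphism $\psi$. Then its $n$-th iterate $\psi\circ F\circ\psi^{-1}$
also has constant slope, and hence $\psi$ is the identity. The second
statement follows from Lemmas~\ref{basic} and~\ref{where}(a).
\end{proof}

\section{Finite height}\label{sec-finite}

Now we turn to the opposite situation, when $I$ is a finite union of
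homtervals. Here Lemma~\ref{where} leaves a continuum of candidates, and
we replace them by a system of inequalities.

Assume that $H=H(F)$ is finite, and set $\Phi=F^H$ and $K=\Phi(I)$. Let
$I_j=[c_{j-1},c_j]$, $j=1,\dots,m$, be the laps of $\Phi$, let
$v_j=\Phi(c_j)$ and $V=\{v_0,\dots,v_m\}$. The endpoints of $K$ belong to
$V$, and $F(K)\subset K$.

By the definition of the height, the intervals $I_j$ are also the laps of
$F^{H+1}=\Phi\circ F=F\circ\Phi$. This has two consequences. First,
$F(I_j)\subset I_{\tau(j)}$ for a unique index $\tau(j)$. Second, $F$ is
monotone on each $\Phi(I_j)$. Since $\Phi(I_j)\cap\Phi(I_{j+1})$ is a
nondegenerate interval for every $j<m$, it follows that $F$ is monotone
on $K$.

A \emph{combinatorial root} is a map $\pi$ of $\{1,\dots,m\}$ into itself
such that
\[
\pi^n=\tau\qquad\text{and}\qquad
\abs{\pi(j+1)-\pi(j)}\le1\quad\text{for } 1\le j<m .
\]
Given $\pi$, we agree that $\pi(0)=\pi(1)$ and $\pi(m+1)=\pi(m)$, and set
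\[
W_j=\Phi(I_{\pi(j)}\cap I_{\pi(j+1)}),\qquad j=0,\dots,m .
\]
Each $W_j$ is a point of $V$ or an interval with endpoints in $V$. The
next lemma generalizes the extension of roots from the characteristic
interval, used in~\cite{ZY,Zh} for maps of height $1$.

\begin{lemma}\label{lift}
The roots of $F$ are exactly the maps given by
\begin{equation}\label{eqlift}
f|_{I_j}=(\Phi|_{I_{\pi(j)}})^{-1}\circ g\circ\Phi|_{I_j},
\qquad j=1,\dots,m,
\end{equation}
where $\pi$ is a combinatorial root and $g\colon K\to K$ is a root of
$F|_K$ such that $g(v_j)\in W_j$ for $j=0,\dots,m$.
\end{lemma}

\begin{proof}
Let $f$ be a root of $F$. It commutes with $\Phi$, so $g=f|_K$ is a root
of $F|_K$ and $\Phi\circ f=g\circ\Phi$. By Lemma~\ref{basic},
$f(I_j)\subset I_{\pi(j)}$ for a unique $\pi(j)$. This gives
\eqref{eqlift} and $\pi^n=\tau$. Since
$f(c_j)\in I_{\pi(j)}\cap I_{\pi(j+1)}$, the map $\pi$ is a combinatorial
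root and $g(v_j)=\Phi(f(c_j))\in W_j$.

Conversely, let $\pi$ and $g$ be as in the statement. The map $g$ is
monotone and sends $v_{j-1}$ and $v_j$ into $\Phi(I_{\pi(j)})$, so
\eqref{eqlift} makes sense. For $0<j<m$, both formulas for $f(c_j)$ give
the unique point of $I_{\pi(j)}\cap I_{\pi(j+1)}$ at which $\Phi$ is
equal to $g(v_j)$. Hence $f$ is well defined and continuous. From
$\Phi\circ f=g\circ\Phi$ we get $\Phi\circ f^n=F\circ\Phi=\Phi\circ F$.
Both $f^n$ and $F$ map $I_j$ into $I_{\tau(j)}$, where $\Phi$ is
injective, so $f^n=F$.
\end{proof}

In order to use Section~\ref{sec-homeo} we have to make $F|_K$
invertible. Extend it in any way to a homeomorphism $R$ of a compact
interval that contains $K$ in its interior, and then restrict $R$ to the
closure $J$ of the increasing union $\bigcup_{k\ge0}R^{-k}(K)$. The set
$Z$ for this homeomorphism consists of the fixed points of $F^2|_K$ and
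the endpoints of $J$.

Every root $g$ of $F|_K$ extends to a homeomorphism of $J$ with $g^n=R$.
Indeed, the maps $R^{-k}\circ g\circ R^k$, defined on $R^{-k}(K)$, extend
each other. They give a continuous monotone map of the union of those
intervals into itself, whose $n$-th iterate is $R$. This map is onto, so
it extends to the closure.

Let $\iota$ be an $n$-symmetry of $R$. We introduce real unknowns $t_v$
for $v\in V\setminus Z$. For $v,w\in V$ we set
\[
\Delta(v,w)=
\begin{cases}
\iota(v)-w & \text{if } v\in Z,\\
(\text{the midpoint of }\iota U)-w & \text{if } v\in U,\ w\notin\iota U,\\
\sigma(w)\bigl(t_v+\frac1n-t_w\bigr) & \text{if } v\in U,\ w\in\iota U,
\end{cases}
\]
where $U$ stands for a component of $J\setminus Z$. For a combinatorial
root $\pi$, let $\Sigma(\pi,\iota)$ be the finite system consisting
of~\eqref{order} and
\begin{equation}\label{ineq}
\Delta(v_j,\min W_j)\ge0\ge\Delta(v_j,\max W_j),\qquad j=0,\dots,m .
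\end{equation}

\begin{MainTheorem}\label{finite}
A map $F\in\PM$ of finite height has a continuous iterative root of order
$n$ if and only if the system $\Sigma(\pi,\iota)$ has a solution for some
combinatorial root $\pi$ and some $n$-symmetry $\iota$. The roots are
exactly the maps given by \eqref{eqlift} and \eqref{formula}, where $r=n$
and $\alpha$ is an Abel function whose values on $V\setminus Z$ solve
$\Sigma(\pi,\iota)$.
\end{MainTheorem}

\begin{proof}
Let $g$ be given by~\eqref{formula} with $r=n$, and let $t_v=\alpha(v)$.
Then $g(v)-w$ and $\Delta(v,w)$ have the same sign for all $v,w\in V$. In
the first case of the definition they are equal. In the second one, the
whole interval $\iota U$, which contains $g(v)$, lies on one side of $w$.
In the third one, $\alpha$ has orientation $\sigma(w)$ on $\iota U$ and
$\alpha(g(v))=t_v+\frac1n$. Thus, \eqref{ineq} says precisely that
$g(v_j)\in W_j$ for all $j$.

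If $f$ is a root of $F$, take $\pi$ and $g$ from Lemma~\ref{lift}, extend
$g$ to $J$, and take $\iota$ and $\alpha$ from Lemma~\ref{homeo}. By
Lemma~\ref{abel} and the above observation, the numbers $\alpha(v)$ solve
$\Sigma(\pi,\iota)$.

Conversely, by Lemma~\ref{abel} every solution of $\Sigma(\pi,\iota)$
consists of the values of some Abel function. For any such function,
Lemma~\ref{homeo} gives a homeomorphism $g$ of $J$ with $g^n=R$, and
$g(v_j)\in W_j\subset K$ for all $j$. Since $V$ contains the endpoints of
$K$, we have $g(K)\subset K$. By Lemma~\ref{lift}, formula~\eqref{eqlift}
defines a root of $F$.
\end{proof}

\begin{remark}
Each relation of $\Sigma(\pi,\iota)$ either contains no unknowns, or
amounts to one or two inequalities of the form $t_v-t_w\le a$ or
$t_v-t_w<a$, where $na$ is an integer. By eliminating the unknowns one at
a time, we see that the system has a solution if and only if the
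relations of the first kind are true and no cycle of inequalities of the
second kind adds up to a false one.
\end{remark}

\section{Markov maps}\label{sec-markov}

To speak about algorithms, we need maps described by finite data. We call
$F\colon I\to I$ a \emph{connect-the-dots map} if $I$ has integer
endpoints, $F$ maps the set $P_0=I\cap\ZZ$ into itself, and $F$ is affine
and nonconstant between any two consecutive integers. Such a map is given
by the list of its values on $P_0$. Its height can be finite or infinite.
The roots are still arbitrary continuous maps.

\begin{lemma}\label{markov}
A connect-the-dots map $F$ has a root if and only if it has a partial
root on a set $P\supset P_0$ with $\Card(P)\le n\Card(P_0)$.
\end{lemma}

\begin{proof}
If $f$ is a root, we restrict it to the invariant set
$P=\bigcup_{i=0}^{n-1}f^i(P_0)$. Conversely, let $\phi$ be a partial root
on a finite set $P\supset P_0$. By Theorem~\ref{main}, it is enough to
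show that $\phi$ is admissible.

Let $U$ be a gap, and let $B_k$ be the closure of the component of
$I\setminus P$ that contains the gap $F^k(U)$. The map $F$ is affine on
$B_k$ and $F(B_k)\supset B_{k+1}$. Therefore, when we pass from $k$ to
$k+1$, the ratio of lengths $\abs{F^k(U)}/\abs{B_k}$ gets multiplied by
$\abs{F(B_k)}/\abs{B_{k+1}}\ge1$. This factor takes finitely many values,
while the ratio never exceeds $1$. Hence $F(B_k)=B_{k+1}$ for all
sufficiently large $k$. For those $k$ the interior of $B_k$ is disjoint
from $Q$, so it is equal to $F^k(U)$. This shows that the endpoints of
$U$ belong to $Q$.

Thus, the endpoints of $U$ are consecutive points of $Q$. By
Lemma~\ref{pull}, so are their images under $\phi$, and we get~(i). If
$F^p(U)=U$, let $h$ be the affine map that agrees with $\phi$ at the
endpoints of $U$. The maps $h\circ F^p$ and $F^p\circ h$ are affine on
the closure of $U$ and agree at its endpoints, so we get~(ii).
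\end{proof}

\begin{corollary}\label{innp}
For every $n\ge2$, the problem whether a given connect-the-dots map has a
root of order $n$ is decidable and belongs to the class $\mathrm{NP}$.
\end{corollary}

\begin{proof}
Write the set from Lemma~\ref{markov} as $P=\{p_1<\dots<p_s\}$. As a
certificate we use the number $s$, the indices of the points of $P_0$,
and the map $\hat\phi$ of indices given by
$\phi(p_j)=p_{\hat\phi(j)}$. The monotonicity conditions from the
definition of a partial root involve only the indices. It remains to
check that there are real numbers $p_1<\dots<p_s$, with the prescribed
ones equal to the points of $P_0$, such that $F(p_j)=p_{\hat\phi^n(j)}$
for all $j$. We know between which integers each $p_j$ lies, so this is a
system of linear equations and inequalities with integer coefficients.
Its solvability can be decided in polynomial time by linear
programming~\cite{Sch}.
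\end{proof}

\section{Complexity}\label{sec-np}

We will encode in our problem the following \emph{set splitting problem}.
Given subsets $X_1,\dots,X_s$ of $\{1,\dots,\nu\}$, decide whether there
is a function $\chi\colon\{1,\dots,\nu\}\to\{-1,1\}$ that takes both
values on every $X_i$. We then say that $\chi$ \emph{splits} the sets.
This problem is NP-complete (\cite{Lo}; see
also~\cite[Problem~SP4]{GJ}). Adding an element if necessary, we may
assume that $\nu$ is odd. The encoding uses the fact that a path which
repeatedly visits $0$ is not determined by its absolute value.

A \emph{walk} is a continuous function on an interval $[0,\ell]$, with
$\ell$ a positive integer, that takes integer values at integers and has
slope $\pm1$ between consecutive ones. We write concatenation of walks as
a product, and denote by $\overline\omega$ the walk $\omega$ run
backwards. A walk $\gamma$ \emph{follows} a walk $\beta$ from $x$ to $y$
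if $\gamma=\beta\circ\lambda$ for some continuous path $\lambda$ from $x$
to $y$ in the domain of $\beta$.

Set $M=2\nu+2$, $A=M+1$ and $T=\{-1,0,2,4,\dots,2\nu\}$. For
$S\subset T$, let $\omega_S$ be the walk from $-M$ to $M$ that runs
through the intervals $[a,a+1]$ in the increasing order, three times
(forth, back and forth) if $a\in S$, and once otherwise. Except at its
endpoints, it stays in $(-M,M)$. If $S\subset S'$, then $\omega_{S'}$
follows $\omega_S$ from the beginning to the end.

For $X\subset\{1,\dots,\nu\}$ set
\[
S(X,1)=\{2j: j\in X\}\cup\{0\},\qquad
S(X,-1)=\{2j: j\in X\}\cup\{-1\},
\]
and write $\omega_{X,\eta}$ for $\omega_{S(X,\eta)}$, where $\eta=\pm1$.
The values of this walk at its turning points are
\begin{equation}\label{values}
0,\quad\eta,\quad\text{and}\quad 2j,\ 2j+1\quad\text{for } j\in X .
\end{equation}
Near the level $0$ it runs through $-1,0,\eta,0,1$, so its absolute value
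does not depend on $\eta$.

Now we define two kinds of walks from $-A$ to $A$. Each of them begins
with the step from $-A$ to $-M$ and ends with the step from $M$ to $A$,
so we describe only the part in between. For a function $\chi$ as above,
the walk $\beta_\chi$ consists of $\nu$ pieces. The $j$-th one is
$\omega_{\{j\},\chi(j)}$ if $j$ is odd, and
$\overline\omega_{\{j\},\chi(j)}$ if $j$ is even. We call its domain the
$j$-th \emph{block}. The blocks, the domain $[0,\ell]$ of $\beta_\chi$,
and the function $b=\abs{\beta_\chi}$ do not depend on $\chi$.

Let $\Omega$ be the product of $\nu$ copies of
$\omega_T\,\overline\omega_T$. The walk $\gamma$ consists of the loops
\[
\Omega\;\omega_{X_i,\eta}\;\overline\omega_{X_i,\eta}
\qquad(1\le i\le s,\ \eta=\pm1),
\]
taken in any order, followed by $\Omega\,\omega_T$. We denote its domain
by $[0,\ell']$.

\begin{lemma}\label{walks}
If $\chi$ splits the sets $X_i$, then $\gamma$ follows $\beta_\chi$ from
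$0$ to $\ell$. Conversely, if $\gamma=\beta\circ\lambda$ for some
continuous maps $\beta\colon[0,\ell]\to\R$ and
$\lambda\colon[0,\ell']\to[0,\ell]$ with $\abs{\beta}=b$, then the sets
$X_i$ can be split.
\end{lemma}

\begin{proof}
Assume that $\chi$ splits the sets. Call the points at which $\beta_\chi$
is equal to $-M$ the \emph{bases}. Exactly one endpoint of each block is
a base, and read from this endpoint the $j$-th piece is
$\omega_{\{j\},\chi(j)}$. Hence, $\omega_T\,\overline\omega_T$ follows
$\beta_\chi$ from any base to itself, and also to any neighboring base.
Therefore $\Omega$ follows $\beta_\chi$ from any base to any base.

Given $i$ and $\eta$, choose $j\in X_i$ with $\chi(j)=\eta$, and use
$\Omega$ to get to the base of the $j$-th block. Since
$S(\{j\},\eta)\subset S(X_i,\eta)$, the walk
$\omega_{X_i,\eta}\,\overline\omega_{X_i,\eta}$ follows $\beta_\chi$
through this block and back. After all loops, we use $\Omega$ to get to
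the base of the last block, and $\omega_T$ to cross this block. This
proves the first statement.

Now let $\beta$ and $\lambda$ be as in the second statement. In the
interior of the $j$-th block, $b$ has a local maximum $y_j$ with
$b(y_j)=1$ and a local minimum $z_j$ with $b(z_j)=2j$. Since $\beta$ does
not vanish at those points, it has local extrema there. Set
$\chi(j)=\beta(y_j)$.

Fix $i$ and $\eta$, and let $E\subset[0,\ell']$ be the domain of the
factor $\omega_{X_i,\eta}$ of $\gamma$. The components of the set where
$b<M$ are the interiors of the blocks. Hence, $\lambda$ maps the interior
of $E$ into the interior of one block, say the $j$-th one. At the
endpoints of $E$ the walk $\gamma$ takes the values $-M$ and $M$, so
$\lambda$ sends them to the two different endpoints of this block. Thus,
$y_j$ and $z_j$ are images of interior points of $E$, and at those points
$\gamma$ has local extrema. This means that $\beta(y_j)=\pm1$ and
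$\beta(z_j)=\pm2j$ appear in the list~\eqref{values} for $X=X_i$.
Therefore $\chi(j)=\eta$ and $j\in X_i$. Since $i$ and $\eta$ were
arbitrary, $\chi$ splits the sets.
\end{proof}

\begin{MainTheorem}\label{np}
For every $n\ge2$, the problem whether a given connect-the-dots map has a
continuous iterative root of order $n$ is NP-complete. It remains
NP-complete for maps of height $2$ with slopes $\pm1$.
\end{MainTheorem}

\begin{proof}
By Corollary~\ref{innp}, it is enough to reduce set splitting to our
problem. Set $x_i=A+i\ell$ for $0\le i<n$, and $x_n=x_{n-1}+\ell'$. On
$I=[-A-1,x_n]$ define
\[
F(x)=
\begin{cases}
-\abs{x} & \text{if } x\le x_0,\\
-b(x-x_{i-1}) & \text{if } x\in[x_{i-1},x_i],\ 1\le i<n,\\
\gamma(x-x_{n-1}) & \text{if } x\in[x_{n-1},x_n].
\end{cases}
\]
All formulas give $-A$ at the points $x_0,\dots,x_{n-1}$, so this is a
connect-the-dots map with slopes $\pm1$. It can be written down in time
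polynomial in $\nu$ and $s$. The map $\Phi=F^2=-\abs{F}$ has the image
$K=[-A-1,0]$, on which $F$ is the identity, so $F^3=F^2$. On the other
hand, $F$ is not monotone on $F(I)=[-A-1,A]$. Thus, $H(F)=2$. Note also
that
\begin{equation}\label{levels}
\Phi^{-1}(-A-1)=\{-A-1\},\qquad
\Phi^{-1}(-A)=\{x_{-1},x_0,\dots,x_n\},
\end{equation}
where $x_{-1}=-A$. We claim that $F$ has a root if and only if the sets
$X_i$ can be split.

Assume that $\chi$ splits them. By Lemma~\ref{walks},
$\gamma=\beta_\chi\circ\lambda$ with $\lambda(0)=0$ and
$\lambda(\ell')=\ell$. Set
\[
f(x)=
\begin{cases}
-\abs{x} & \text{if } x\le x_0,\\
\beta_\chi(x-x_0) & \text{if } x\in[x_0,x_1],\\
x-\ell & \text{if } x\in[x_1,x_{n-1}],\\
x_{n-2}+\lambda(x-x_{n-1}) & \text{if } x\in[x_{n-1},x_n].
\end{cases}
\]
This map is continuous, and $f^n=F$ on $[-A-1,x_0]$. If $1\le i<n$ and
$t\in[0,\ell]$, then $f^i(x_{i-1}+t)=\beta_\chi(t)$, so
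$f^n(x_{i-1}+t)=-b(t)$. If $t\in[0,\ell']$, then
$f^{n-1}(x_{n-1}+t)=x_0+\lambda(t)$, so $f^n(x_{n-1}+t)=\gamma(t)$. Hence,
$f$ is a root of $F$.

Conversely, let $f$ be any root of $F$. It commutes with $\Phi$, so
$g=f|_K$ maps $K$ into itself and $\Phi\circ f=g\circ\Phi$. Since $g^n$
is the identity, $g$ is a homeomorphism of $K$. Suppose that it is
decreasing. Then $f(x)=0$ implies $g(\Phi(x))=0$, that is,
$\Phi(x)=-A-1$. By~\eqref{levels}, $f$ vanishes only at the left endpoint
of $I$. Since $f(0)<0$, we get $f(I)\subset K$, and this contradicts
$F(x_n)=A$. Thus $g$ is increasing, so it is the identity, and
$\Phi\circ f=\Phi$.

All fixed points of $f$ lie in $K$, so $f(x)<x$ for $x>0$. Look at the
points $x_n,f(x_n),\dots,f^n(x_n)=x_0$. They are positive, because $K$ is
invariant. Therefore they form a decreasing sequence of $n+1$ positive
elements of $\Phi^{-1}(-A)$. By~\eqref{levels}, $f(x_i)=x_{i-1}$ for
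$1\le i\le n$. The same holds for $i=0$, since $f(x_0)$ is an element of
$\Phi^{-1}(-A)$ smaller than $x_0$. No point outside $\Phi^{-1}(-A)$ is
mapped by $f$ into this set, so $f$ maps $[x_{i-1},x_i]$ onto
$[x_{i-2},x_{i-1}]$ for $1\le i\le n$.

Consequently, the formulas
\[
\beta(t)=f(x_0+t),\qquad \lambda(t)=f^{n-1}(x_{n-1}+t)-x_0
\]
define continuous maps $\beta\colon[0,\ell]\to[-A,A]$ and
$\lambda\colon[0,\ell']\to[0,\ell]$. From $f^n=F$ we get
$\gamma=\beta\circ\lambda$, and from $\Phi\circ f=\Phi$ we get
\[
-\abs{\beta(t)}=\Phi(\beta(t))=\Phi(x_0+t)=-b(t).
\]
By Lemma~\ref{walks}, the sets $X_i$ can be split.
\end{proof}

For connect-the-dots maps of height smaller than $2$ the problem is
trivial. Such a map $F$ permutes monotonically the integer points of
$F(I)$, so on $F(I)$ it is the identity or the reflection. In the first
case $F^n=F$ for every $n$. In the second one $F^n=F$ for odd $n$, while
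for even $n$ there is no root, since it would restrict to a monotone map
of $F(I)$ with a decreasing even iterate.

\end{document}
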